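# Bond order in spin-orbit coupled Bose gases: a proof for arbitrary spin without band truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman-dressed spin-1/2 bosons in a one-dimensional lattice have been predicted, from a lowest-band model and from numerics, to form a bond-ordered insulator at half filling. The predicted phase needs a flux close to $\pi$ and a detuning small compared with the tunneling $t$. In this work we prove that the phase exists in the untruncated Hamiltonian, and we extend it to any spin $S$. An explicit criterion on the dressed single-atom state implies two dimerized ground states and a gap that is uniform in the system size. For $S=1/2$ the phase survives arbitrarily strong interspin repulsion. For spin $S$ and Raman coupling $\Omega\gg t$ we find $4S$ bond-ordered windows, whose width in detuning scales as $\Omega(t/\Omega)^{1/2S}$ instead of $t$. With adjustable couplings and level shifts, the phase occurs at every flux between $\pi/2S$ and $\pi$.

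## I. Introduction

Raman dressing ties the internal state of an atom to its motion [1]. In a one-dimensional (1D) optical lattice the coupled spin states act as the legs of a ladder pierced by a flux $\gamma$ [2,3]. These semisynthetic ladders give access to kinetic frustration without a frustrated geometry.

Cabedo *et al.* [4] showed that the lowest band of the spin-1/2 ladder is a triangular ladder with staggered flux. In the hard-core limit this model contains the $XX$ version of the Majumdar-Ghosh (MG) point [5,6]. Using the density-matrix renormalization group, they found that the surrounding bond-ordered (BO) insulator tolerates a detuning of only a fraction of $t$. Barbiero *et al.* [7] confirmed the phase numerically in the square two-leg ladder, for interactions weak compared with the Raman coupling. Bond order has also been studied in real triangular ladders [8,9], and its precursors have been measured with superconducting qubits [10]. For larger spin, the suppression of dressed tunneling at $\gamma=\pi$ was used in [11] to obtain supersolids and pair superfluids.

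On the rigorous side, the MG chain is gapped [12,13]. Its broken symmetry is stable under small bounded perturbations of the spin chain [14]. This does not cover the flux ladder, where the tunneling is unbounded and much larger than the expected gap $\sim t^2/\Omega$. Yarotsky's theory [15] allows unbounded perturbations, but it assumes a unique ground state.

In this work we prove bond order directly for the spin-orbit coupled (SOC) gas, keeping all dressed bands and multiple occupancies. To our knowledge this is the first such proof. It also establishes the phase in three regimes outside Refs. [4,7]: interspin repulsion far above the Raman coupling, detuning far above the tunneling, and flux far from $\pi$. The proof combines a local Schrieffer-Wolff transformation [16], the coarse-graining and Schwarz-lemma technique of [15] (which builds on [17]), and Pirogov-Sinai theory [18].

The paper is organized as follows. In Sec. II we introduce the model and state the criterion for bond order. In Sec. III we apply it to spin 1/2, to general spin and to general flux. In Sec. IV we prove it. Sec. V discusses the results and their limits.

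## II. Frustrated tunneling in 1D lattices with spin-orbit coupling

### A. The synthetic ladder

We consider bosons with internal states $m=-S,\dots,S$ on a ring of $L$ sites,

$$
H=\sum_j\Big[a_j^\dagger(M+M')a_j-t\big(a_{j+1}^\dagger Ga_j+{\rm H.c.}\big)+u_j\Big],\qquad G=e^{-i\gamma S_z}. \tag{1}
$$

Here $a_j$ is the column of operators $a_{j,m}$. The Hermitian matrix $M$ contains the Raman couplings and level shifts, and $M'$ is an optional small Hermitian correction. The interaction is repulsive,

$$
u_j=\tfrac12\sum_{m,m'}U_{mm'}\,a^\dagger_{j,m}a^\dagger_{j,m'}a_{j,m'}a_{j,m},\qquad U_{mm'}=U_{m'm}\ge0 .
$$

We write $N_j$ for the number of atoms on site $j$, and $N=\sum_jN_j$.

We shift $M$ so that its lowest eigenvalue is zero. We assume that this eigenvalue is simple, with normalized eigenvector $\chi$ and gap $\Delta$. Let $R$ be the inverse of $M$ on $\chi^\perp$, with $R\chi=0$. For a spinor $\varphi$, let $a_j^\dagger(\varphi)=\sum_m\varphi_ma^\dagger_{j,m}$, and put $c_j^\dagger=a_j^\dagger(\chi)$. Finally, $P_j$ projects on the span of $|0\rangle$ and $c_j^\dagger|0\rangle$, and $b_j=P_jc_jP_j$ is the hard-core dressed atom.

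### B. Effective tunnelings and criterion for bond order

The first- and second-order tunnelings of a dressed atom are

$$
t_1=t\langle\chi|G|\chi\rangle,\qquad t_2=t^2\langle\chi|GRG|\chi\rangle .
$$

We define

$$
g=|t_2|,\qquad \rho=-\frac{t_1^2}{4g\,t_2}. \tag{2}
$$

The MG point, with $|t_1|=2|t_2|$ and staggered flux $\Phi=\arg t_2-2\arg t_1=\pi$, is $\rho=1$.

Two interaction scales matter:

$$
U_\chi=\sum_{m,m'}|\chi_m\chi_{m'}|^2\min(U_{mm'},\Delta),\qquad U_v=\sum_\pm\langle\xi_\pm|u|\xi_\pm\rangle . \tag{3}
$$

Here $|\xi_\pm\rangle=\Delta\,a^\dagger(\chi)\,a^\dagger(RG^{\pm1}\chi)|0\rangle$ are two-atom states on one site. The first scale suppresses double occupancy. The second acts on an atom that tunnels virtually through an occupied site. Since $\|\xi_\pm\|\le1$, we have $U_v\le2\max U_{mm'}$.

We require

$$
\begin{gathered}
0<t\le\varepsilon\Delta,\qquad g\ge\kappa\,t^2/\Delta,\qquad\|M'\|\le\varepsilon t,\\
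U_\chi\ge g/\varepsilon,\qquad U_v\le\varepsilon\Delta,\qquad|\rho-1|\le\varepsilon .
\end{gathered}\tag{4}
$$

A gauge transformation replaces $G$ by $e^{i\theta}G$, with $\theta\in2\pi\mathbb Z/L$, and leaves (2) and (3) unchanged. For $L\ge1/\varepsilon$ we may therefore assume

$$
t_1=2g\,[1+O(\varepsilon)],\qquad t_2=-g\,[1+O(\varepsilon)].
$$

In this gauge the bond operator is $B_j=b^\dagger_{j+1}b_j+{\rm H.c.}$

**Theorem.** *There are absolute constants $c>0$ and $L_0\in2\mathbb N$, and for each $\kappa\in(0,1]$ there is an $\varepsilon>0$, with the following property. Suppose that (4) holds and that $L$ is a sufficiently large multiple of $L_0$. Then there is a $\mu$ such that $H-\mu N$, restricted to $N\le L$, satisfies:*

1. *The two lowest eigenstates have $N=L/2$ and are split by at most $g\,e^{-cL}$.*
2. *Every other level lies at least $cg$ above them.*
3. *Their span contains a state with $\langle B_j\rangle\ge0.9$ for all even $j$ and $|\langle B_j\rangle|\le0.1$ for all odd $j$. It also contains the translate of this state by one site.*

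In particular, the two diagnostics used in [4] obey

$$
E(N+1)+E(N-1)-2E(N)\ge2cg,\qquad \frac1L\sum_j(-1)^j\langle B_j\rangle\ge0.4 ,
$$

where $E(N)$ is the lowest energy with $N$ atoms and $N=L/2$.

## III. Bond-ordered windows

### A. Spin-1/2: arbitrary interspin repulsion

The model of [4] has $M=\Omega(1+\sigma_x)$ and $M'=\delta\sigma_z/2$, where $\delta$ is the detuning. Then

$$
\Delta=2\Omega,\qquad t_1=t\cos\frac\gamma2,\qquad t_2=-\frac{t^2}{2\Omega}\sin^2\frac\gamma2 .
$$

Both states $\xi_\pm$ are proportional to $(a_\uparrow^{\dagger2}-a_\downarrow^{\dagger2})|0\rangle$. Hence $U_v\le U_{\uparrow\uparrow}+U_{\downarrow\downarrow}$, whatever the value of $U_{\uparrow\downarrow}$. Also $4U_\chi\ge\min(U_{\uparrow\uparrow}+U_{\downarrow\downarrow}+U_{\uparrow\downarrow},\Delta)$. Taking $\kappa=1/2$ gives the following.

**Corollary 1.** *There is an absolute $\varepsilon'>0$ such that the conclusions of the Theorem hold whenever*

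$$
\begin{gathered}
t\le\varepsilon'\Omega,\qquad|\delta|\le\varepsilon't,\qquad\Big|\frac\Omega t\Big|\cos\frac\gamma2\Big|-1\Big|\le\varepsilon',\\
U_{\uparrow\uparrow}+U_{\downarrow\downarrow}\le\varepsilon'\Omega,\qquad U_{\uparrow\uparrow}+U_{\downarrow\downarrow}+U_{\uparrow\downarrow}\ge\frac{t^2}{\varepsilon'\Omega}.
\end{gathered}
$$

In this window the staggered flux of the detuned band obeys $|\pi-\Phi|\simeq|\delta|/t$, by Eq. (5) below. Corollary 1 therefore proves the prediction of [4] that bond order survives away from $\Phi=\pi$. It covers SU(2)-symmetric interactions, and also real-space ladders, for which $U_{\uparrow\downarrow}=0$.

There is no upper bound on $U_{\uparrow\downarrow}$. The phase thus persists for $U_{\uparrow\downarrow}\gg\Omega$, where the band truncation of [4,7] does not apply.

### B. Spin $S$: windows at large detuning

We now take the standard Raman coupling and include the detuning in $M$:

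$$
M=2\Omega S_x+\delta S_z+S\Delta,\qquad\Delta=\sqrt{4\Omega^2+\delta^2},\qquad M'=0 .
$$

We represent the spin as $2S$ symmetrized spins 1/2, so that $\chi$ is a product state. In the dressed basis each factor of $G$ is an SU(2) matrix. Its diagonal element in the lower state is

$$
z=\cos\frac\gamma2+i\,\frac\delta\Delta\sin\frac\gamma2 ,
$$

and the product of its off-diagonal elements is $|z|^2-1$. Flipping $l$ factors costs an energy $l\Delta$, so

$$
t_1=t\,z^{2S},\qquad t_2=\frac{t^2}\Delta\sum_{l=1}^{2S}\binom{2S}{l}\frac{z^{4S-2l}\,(|z|^2-1)^l}{l}. \tag{5}
$$

Near $(\gamma,\delta)=(\pi,0)$ we have $z\simeq(\pi-\gamma)/2+i\delta/2\Omega$, and the term $l=2S$ dominates $t_2$. This gives

$$
g=\frac{t^2}{4S\Omega}\big[1+O(|z|^2)\big],\qquad
\rho=(-1)^{2S+1}\Big(\frac{2S\Omega}{t}\Big)^2z^{4S}\big[1+O(|z|^2)\big].
$$

To leading order, $\rho=1$ has the $4S$ solutions

$$
z_l=\Big(\frac{t}{2S\Omega}\Big)^{1/2S}\exp\Big[\frac{i\pi(2l+2S+1)}{4S}\Big],\qquad l=0,\dots,4S-1 . \tag{6}
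$$

If $|z-z_l|\le\varepsilon_S|z_l|$ with $\varepsilon_S$ small, then $|\rho-1|=O(\varepsilon_S)+O(|z_l|^2)$. We apply the Theorem with $\kappa=1/4S$.

**Corollary 2.** *For each $S$ there is an $\varepsilon_S>0$ with the following property. If $t/\Omega$ is small enough and $t^2/(\varepsilon_S\Omega)\le U_{mm'}\le\varepsilon_S\Omega$ for all $m,m'$, then the conclusions of the Theorem hold throughout the $4S$ disjoint discs $|z-z_l|\le\varepsilon_S|z_l|$.*

For $S=1/2$ the two discs lie on the real axis and are the windows of Corollary 1. For general $S$, the width of each disc in detuning is

$$
\delta_{\rm width}\propto\Omega\,(t/\Omega)^{1/2S}.
$$

It exceeds $t$ by an unbounded factor for every $S\ge1$, while the energy scale $g$ is lowered only by the factor $2S$.

For integer $S$ none of the $z_l$ is real, so all these windows lie at nonzero detuning. For spin 1 they are centered at

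$$
|\delta|\simeq\sqrt{t\Omega},\qquad|\gamma-\pi|\simeq\sqrt{t/\Omega}.
$$

### C. Arbitrary flux

We now let $M$ be tridiagonal, with off-diagonal entries $-\Omega_m<0$ and adjustable diagonal entries. Given any probabilities $p_m>0$, we can choose the diagonal so that $\chi_m=\sqrt{p_m}$ is a null vector. By the Perron-Frobenius theorem, it is then the unique ground state.

**Corollary 3.** *Let $S\ge1$ and $\pi/2S<\gamma<\pi$. There is a nonempty open set of couplings $\Omega_m$, level shifts, tunnelings and interactions on which the conclusions of the Theorem hold.*

*Proof.* For these fluxes the points $e^{-i\gamma m}$ do not lie in a closed half-plane through the origin. The origin is therefore interior to their convex hull, and there are $p_m>0$ with $\langle\chi|G|\chi\rangle=\sum_mp_me^{-i\gamma m}=0$.

Define $s_m=\sum_{m'\le m}p_{m'}e^{-i\gamma m'}$ and $J_m=\Omega_m\chi_m\chi_{m+1}$. Write $(RG\chi)_m=\chi_mf_m$. The equation $MRG\chi=G\chi$ becomes $J_m(f_m-f_{m+1})=s_m$. Summation by parts gives

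$$
y:=\langle\chi|GRG|\chi\rangle=\sum_{m=-S}^{S-1}\frac{s_m^2}{J_m}.
$$

Since $s_{-S}\neq0$, we have $y\ne0$ for all but at most one value of $\Omega_{-S}$.

The affine map $p\mapsto\sum_mp_me^{-i\gamma m}$ is onto a neighborhood of the origin near our choice of $p$. We can thus change $p$ by $O(t)$ so that $\langle\chi|G|\chi\rangle=2t\sqrt{-|y|y}$. Then $\rho\to1$ and $g\Delta/t^2\to|y|\Delta>0$ as $t\to0$. Choosing $t^2/\Delta\ll U_{mm'}\ll\Delta$, all inequalities in (4) can be made strict, so they hold on an open set. ∎

Every flux in $(0,\pi)$ therefore supports the BO phase if there are enough legs. For three legs with equal couplings, $p_{\pm1}=1/(2-2\cos\gamma)$ and $y\propto\cos2\gamma$. This covers all $\gamma\in(\pi/2,\pi)$ except $3\pi/4$.

The threshold $\pi/2S$ is sharp for this mechanism. For $0\le\gamma<\pi/2S$ we have $|t_1|\ge t\cos(S\gamma)$, so $\rho\simeq1$ is impossible as $t/\Delta\to0$.

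## IV. Strongly interacting limit: proof of the Theorem

We set $g=1$. Since $\|R\|\le1/\Delta$, conditions (4) give $1\le t^2/\Delta\le1/\kappa$.

We impose the cutoff $N_j\le L$. It makes all spaces finite-dimensional and does not alter the sectors with $N\le L$. The constants below do not depend on the cutoff. The letter $C$ denotes a constant, which in Sec. IV A may depend on $\kappa$.

### A. Hard-core bosons from Raman dressing

Let $D_j^0=a_j^\dagger Ma_j$ and $D_j=D_j^0+u_j$. For an interval $\mathcal I$, we write $D_{\mathcal I}$ and $N_{\mathcal I}$ for sums over its sites, and $P_{\mathcal I}=\prod_{j\in\mathcal I}P_j$.

We call a number-conserving Hermitian operator $v$ *small* if it is supported on an interval $\mathcal I$ of bounded length and

$$
\pm v\le\eta\,(1+D_{\mathcal I}).
$$

Here $\eta$ depends only on $\varepsilon$ and $\kappa$, and $\eta\to0$ as $\varepsilon\to0$.

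**Lemma 1.** *There are a number $\mu$ and a circuit $W$, made of three layers of number-conserving two-site gates $1+O(\varepsilon)$, such that*

$$
W(H-\mu N)W^\dagger={\rm const}+\sum_j(D_j+h_j+v_j). \tag{7}
$$

*The $v_j$ are small. The circuit and the $v_j$ have period three. With $\mathcal I=\{j-1,j,j+1\}$,*

$$
h_j=P_{\mathcal I}\Big[1-\big(b_j^\dagger b_{j-1}+b_{j+1}^\dagger b_j-b_{j+1}^\dagger b_{j-1}+{\rm H.c.}\big)\Big]P_{\mathcal I}.
$$

*Proof. Step 1: on-site bounds.* Let $N_j^\perp=N_j-c_j^\dagger c_j$. We claim that

$$
D_j\ge\Delta N_j^\perp,\qquad D_j\ge\Lambda N_j(1-P_j),\qquad\Lambda:=\frac{U_\chi}{16}\ge\frac1{16\varepsilon}. \tag{8}
$$

The first bound is immediate. It implies the second for $N_j\le1$, since $U_\chi\le\Delta$.

For two atoms, take a normalized state $\psi=x\,\chi\otimes\chi+\psi'$, with $\psi'\perp\chi\otimes\chi$ and energy $E\le\Delta/2$. Then $\Delta\|\psi'\|^2\le E$, so $|x|^2\ge1/2$. The triangle inequality for the seminorm defined by $\min(u,\Delta)$ gives

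$$
|x|\sqrt{U_\chi}\le\sqrt E+\sqrt\Delta\,\|\psi'\|\le2\sqrt E .
$$

Hence every two-atom energy is at least $U_\chi/8$.

For $N_j\ge2$, the operator $D_j$ dominates $1/(N_j-1)$ times the sum of the two-atom Hamiltonians of all pairs. This proves (8).

We use two consequences of (8).

(a) If $\pm O\le C(1+N_{\mathcal I})$ and $O$ conserves $N_{\mathcal I}$, then $O-P_{\mathcal I}OP_{\mathcal I}$ is small. This follows from the Cauchy-Schwarz inequality and $(1+N_{\mathcal I})(1-P_{\mathcal I})\le CD_{\mathcal I}/\Lambda$.

(b) Let $O$ be a one-body operator on $\mathcal I$ whose matrix has norm at most $s$ and has no elements between $\chi$ orbitals. Then

$$
|\langle\psi|O|\psi\rangle|\le2s\,\Delta^{-1/2}\,\|D_{\mathcal I}^{1/2}\psi\|\,\|N_{\mathcal I}^{1/2}\psi\| .
$$

By (b), $a_j^\dagger(M'-\langle\chi|M'|\chi\rangle)a_j$ is small. The subtracted term goes into $\mu$.

*Step 2: the gates.* On a bond $\beta=\{j,j+1\}$ we split the tunneling as $T_\beta+T'_\beta$, where $T_\beta=-t_1c^\dagger_{j+1}c_j+{\rm H.c.}$ Then $P_\beta T'_\beta P_\beta=0$. The part $(1-P_\beta)T'_\beta(1-P_\beta)$ is small, because (b) bounds it by $Ct(\Delta\Lambda)^{-1/2}D_\beta$.

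What remains of $T'_\beta$ is $\hat Y_\beta=Y_\beta+Y_\beta^\dagger$, with

$$
Y_\beta=-t\big[a^\dagger_{j+1}(\varphi_+)c_j+a_j^\dagger(\varphi_-)c_{j+1}\big]P_\beta,\qquad\varphi_\pm=(1-|\chi\rangle\langle\chi|)G^{\pm1}\chi .
$$

Define $F_\beta$ by the same formula with $R\varphi_\pm$ in place of $\varphi_\pm$. Let $A_\beta=F_\beta-F_\beta^\dagger$ and $D^0=\sum_jD^0_j$. Then $D^0_\beta F_\beta=Y_\beta$, and therefore

$$
[A_\beta,D^0]=-\hat Y_\beta .
$$

Moreover,

$$
\|A_\beta\|\le\frac{Ct}\Delta,\qquad\|u_\beta^{1/2}F_\beta\|^2\le\frac{t^2U_v}{\Delta^2}\le\frac\varepsilon\kappa,\qquad\|D_\beta^{1/2}F_\beta\|^2\le\frac3\kappa . \tag{9}
$$

We take $W$ to be the product of the gates $e^{A_\beta}$, arranged in layers according to $j\bmod3$.

*Step 3: terms that are essentially unchanged.* Let $O_j$ be $u_j$ or $D_j$. It annihilates the range of $F_\beta^\dagger$ when $j\in\beta$. Hence $\|O_j^{1/2}(e^{-A_\beta}-1)\|\le\|O_\beta^{1/2}F_\beta\|$. Only two gates touch site $j$, so

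$$
\Big|\,\|O_j^{1/2}W^\dagger\psi\|-\|O_j^{1/2}\psi\|\,\Big|\le2\max_\beta\|O_\beta^{1/2}F_\beta\|\,\|\psi\| .
$$

By (9), $Wu_jW^\dagger-u_j$ is small, however large $u_j$ is. Also $WD_jW^\dagger\le2D_j+C$, so conjugation by $W$ preserves smallness.

Finally, $|t_1|\le3$ and the gates conserve particle number. Thus $\pm(WT_\beta W^\dagger-T_\beta)\le C\varepsilon(1+N_{\mathcal I})$ on a bounded interval, and this difference is small too.

*Step 4: second order.* We expand $W(D^0+\sum_\beta\hat Y_\beta)W^\dagger$ in powers of $t$. By the commutator identity, every term other than $D^0$ is a sum of bounded local operators. The first order cancels. The remainder beyond second order has norm $O(t^3/\Delta^2)=O(\varepsilon/\kappa)$ per bond, and is small.

The second order is $\sum\theta_{\beta\beta'}[A_\beta,\hat Y_{\beta'}]$, summed over overlapping bonds. Here $\theta_{\beta\beta'}=0$ if the gate on $\beta$ is applied after the gate on $\beta'$, and $\theta_{\beta\beta'}=1$ if it is applied before. Also $\theta_{\beta\beta}=1/2$. In all cases $\theta_{\beta\beta'}+\theta_{\beta'\beta}=1$.

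Each commutator has norm at most $C$. By (a) we may compress it with $P=P_{\beta\cup\beta'}$, which gives

$$
P[A_\beta,\hat Y_{\beta'}]P=-P\big(F_\beta^\dagger D^0_{\beta\cup\beta'}F_{\beta'}+F_{\beta'}^\dagger D^0_{\beta\cup\beta'}F_\beta\big)P .
$$

This is symmetric in $\beta$ and $\beta'$, so the second order reduces to $-\sum PF_\beta^\dagger D^0_{\beta\cup\beta'}F_{\beta'}P$.

Up to small operators, the terms with $\beta=\beta'$ sum to $-t^2\sum_\pm\langle\varphi_\pm|R|\varphi_\pm\rangle N$, which goes into $\mu$. For adjacent bonds the excited atom must sit on the shared site. Since $t^2\langle\varphi_-|R|\varphi_+\rangle=t_2$, these terms give $-t_2Pb^\dagger_{j+1}b_{j-1}P+{\rm H.c.}$

We now share each $T_\beta$ equally between the two triples of sites containing it and apply (a). Inserting $t_1=2+O(\varepsilon)$ and $t_2=-1+O(\varepsilon)$ gives (7). ∎

### B. A classical reference for the dimers

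After the rotation $b_j\to(-1)^jb_j$, the operator $h_j$ has eigenvalues $1,3,3,1$ on the spin-3/2 multiplet of its three sites, and vanishes otherwise. It therefore lies between $\Pi_j^{3/2}$ and $3\Pi_j^{3/2}$, where $\Pi_j^{3/2}$ projects on that multiplet.

We use the following result [12,13]. On an open spin-1/2 chain of even length, $\sum_j\Pi_j^{3/2}$ has a gap bounded below independently of the length. Its kernel is spanned by five states: the complete singlet covering, and the shifted covering with two free end spins. In our frame the singlet is the dimer $d=(|01\rangle+|10\rangle)/\sqrt2$.

We group the sites into *blocks* $x$ of length $\ell$, a large odd multiple of three. The number of blocks is even.

**Lemma 2.** *There is a number-conserving circuit of commuting two-block gates that transforms (7), without its constant, into*

$$
\bar H=H_0-\sum_xr_x+\sum_x\bar v_x,\qquad H_0=\sum_x(\Gamma e_x+\bar D_x),\qquad\Gamma=4\ell . \tag{10}
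$$

*All terms conserve $N$ and are covariant under translation by one block. In addition:*

1. *The projectors $e_x$ act on blocks $x,x+1$, and $\bar D_x\ge0$ acts on block $x$. Both are diagonal in a product basis, and $e_x=0$ implies $\bar D_x=\bar D_{x+1}=0$.*
2. *The condition $e_x=0$ along an interval forces one of two patterns, A or B, in its interior. Translation by one block exchanges them.*
3. *The terms $r_x$ and $\bar v_x$ act on blocks $x-1,\dots,x+2$, and*

$$
0\le r_x\le\alpha\Gamma e_x,\qquad\pm\bar v_x\le\zeta(1+\bar D_x+\bar D_{x+1}). \tag{11}
$$

*Here $\alpha=1-\Gamma_0/\Gamma$ and $\zeta=C\ell(\eta+2^{-\ell/2})$, with absolute constants $\Gamma_0,C>0$.*

*Proof.* Let $\bar D_x=\sum_{j\in x}[D_j-(1-P_j)]$. By (8), $\bar D_x\ge\frac12\sum_{j\in x}D_j$.

Write $\sum_j(h_j+1-P_j)=\sum_x\bar h_x$, where $\bar h_x$ acts on blocks $x,x+1$. Terms inside either block enter $\bar h_x$ with weight $1/2$, and the two terms straddling the blocks enter with weight one. Then $\|\bar h_x\|\le4\ell$.

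The operator $\bar h_x$ commutes with every $P_j$, and it is at least $1/2$ when one of its sites has $P_j=0$. By the result quoted above, it has a five-dimensional kernel and a gap at least $2\Gamma_0$, with $\Gamma_0$ independent of $\ell$.

Define two isometries from $\mathbb C^2$ into a block:

$$
V_+s=d^{\otimes(\ell-1)/2}\otimes s,\qquad V_-^0s=s\otimes d^{\otimes(\ell-1)/2}.
$$

Contracting the dimers one at a time gives $V_+^\dagger V_-^0=\omega\mathbb 1$, with $\omega=2^{-(\ell-1)/2}$. Hence $V_-=(V_-^0-\omega V_+)/\sqrt{1-\omega^2}$ is an isometry whose range is orthogonal to that of $V_+$.

Let $1-e_x$ project on the span of $(V_+\otimes V_-)d$ and the range of $V_-\otimes V_+$. With $V^0_-$ in place of $V_-$, this space is exactly the kernel of $\bar h_x$. So for large $\ell$,

$$
\|\bar h_x-e_x\bar h_xe_x\|\le C\ell\omega,\qquad\Gamma_0e_x\le e_x\bar h_xe_x\le\Gamma e_x .
$$

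We set $r_x=\Gamma e_x-e_x\bar h_xe_x$. We collect in $\bar v_x$ the difference $\bar h_x-e_x\bar h_xe_x$ and $\ell$ of the terms $v_j$ supported on blocks $x,x+1$. This gives (11).

On each pair of blocks, apply a gate that acts on the range of $V_+\otimes V_-$ as a number-conserving unitary sending $d$ to $|10\rangle$, and acts as the identity elsewhere. Neighboring gates act on orthogonal subspaces, so they commute. They also commute with $\bar D_x$ and with the projectors $V_\pm V_\pm^\dagger$. They preserve (11) and enlarge supports by at most one block on each side.

After these gates, $e_x=0$ means that the two blocks are in $V_+|1\rangle\otimes V_-|0\rangle$ or in some state $V_-|s\rangle\otimes V_+|s'\rangle$. Complete the four vectors $V_\pm|s\rangle$ to an eigenbasis of $\bar D_x$. Then $H_0$ is diagonal, and the two patterns are the two alternating sequences of $V_+|1\rangle$ and $V_-|0\rangle$. ∎

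### C. Evolution in imaginary time

The relative bound $\alpha$ is close to one, so we coarse-grain a second time, following [15]. A *cell* $X$ consists of $k=\ell^2$ consecutive blocks, and the time step is $\tau=\ell^2$. We take $L_0=2\ell k$, so that the number $L_c$ of cells is even.

Let $r_X$ and $\bar v_X$ be the sums of $r_x$ and $\bar v_x$ over $x\in X$. Call $x$ *excited* if $e_x=1$. Let $\Pi_K$ project on the basis states for which $K$ is the set of cells containing an excited index. For sets of cells $I,J,K$, define

$$
\Theta_{IJK}=\sum_{I'\subset I,\ J'\subset J}(-1)^{|I\setminus I'|+|J\setminus J'|}\,
e^{-\tau\left(H_0-\sum_{X\in I'}r_X+\sum_{X\in J'}\bar v_X\right)}\,\Pi_K .
$$

By inclusion-exclusion, $e^{-\tau\bar H}=\sum_{I,J,K}\Theta_{IJK}$.

**Lemma 3.** *Given $\nu>0$, for $\ell$ large and then $\varepsilon$ small,*

$$
\|\Theta_{IJK}\|\le e^{-10\nu(|I|+|J|+|K|)} .
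$$

*Proof.* Multiply every $r_X$ by a complex number $z$, and each $\bar v_X$ by its own $z_X$. Let $|z|\le1/\alpha$ and $|z_X|\le z_*:=1/(2\zeta k\tau)$. We may assume $z_*\ge1$.

By (11), the Hermitian part of each Hamiltonian in $\Theta_{IJK}$ is at least $-|J|/\tau$. Each exponential therefore has norm at most $e^{|J|}$, and

$$
\|\Theta_{IJK}\|\le Q:=2^{|I|+|J|}e^{|J|}
$$

on this polydisc. We derive three bounds at $z=z_X=1$.

*Cells of $J$.* The operator vanishes if $z_X=0$ for some $X\in J$. The Schwarz lemma in each variable gives $\|\Theta_{IJK}\|\le Qz_*^{-|J|}$.

For the other two bounds we set $z_X=1$ and use the Dyson series about $H_0$, written as a sum over paths of basis states. For a cell $X$ at distance at least three from $J$, let $d_X$ be the distance in blocks from $X$ to the nearest excited index, capped at $k-2$. The $\bar v$ terms do not change $d_X$.

By (11), $r_y=e_yr_ye_y$. Thus $r_y$ requires $y$ to be excited both before and after it acts, and it changes $e_x$ only for $|x-y|\le2$. It follows that $r_y$ changes $d_X$ by at most two, and only if $y$ lies in $X$ or an adjacent cell. Passing between $d_X=0$ and $d_X=k-2$ takes at least $k/4$ such factors.

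*Cells of $I$.* Choose a maximal family of cells of $I$ at distance at least three from each other and from $J\cup K$. Let $n_I$ be its size. Each chosen cell starts with $d_X=k-2$.

A Dyson term survives the alternating sum only if it contains some $r_x$ with $x\in X$, for every $X\in I$. That factor requires $d_X=0$. Hence $\Theta_{IJK}$ vanishes at $z=0$ to order at least $n_Ik/4$, and the Schwarz lemma gives $\|\Theta_{IJK}\|\le Q\alpha^{n_Ik/4}$.

*Cells of $K$.* Choose a maximal family of cells of $K$ at distance at least three from each other and from $J$. Let $n_K$ be its size, and suppose $n_K\ge1$. Each chosen cell starts with $d_X=0$. Let $\Pi$ project on the states in which at least half of them have $d_X=k-2$.

Add $\frac12\Gamma_0n_K\Pi$ to $H_0$. This affects only paths that enter the range of $\Pi$, and these have order at least $n_Kk/8$ in $z$. By the Schwarz lemma, each exponential times $\Pi_K$ changes by at most $2e^{|J|}\alpha^{n_Kk/8}$ at $z=1$.

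Outside the range of $\Pi$ there are at least $n_K/2$ excited indices. At $z=1$ the modified Hamiltonian therefore satisfies

$$
H_{\rm mod}\ge\Gamma_0\sum_xe_x+\tfrac12\Gamma_0n_K\Pi-\frac{|J|}\tau\ge\tfrac12\Gamma_0n_K-\frac{|J|}\tau .
$$

Together these give $\|\Theta_{IJK}\|\le Q\big(e^{-\tau\Gamma_0n_K/2}+2\alpha^{n_Kk/8}\big)$.

*Combining the bounds.* Maximality implies $|K|\le5(n_K+|J|)$ and $|I|\le5(n_I+|J|+|K|)$. So $s=|I|+|J|+|K|$ is at most $71\max(|J|,n_I,n_K)$, and

$$
\|\Theta_{IJK}\|\le3(2e)^s\,\vartheta^{s/71},\qquad\vartheta=\max\big(z_*^{-1},\ \alpha^{k/8},\ e^{-\tau\Gamma_0/2}\big).
$$

Now $\alpha^{k/8}\le e^{-\Gamma_0\ell/32}$ and $z_*^{-1}\le C\ell^5(\eta+2^{-\ell/2})$. Thus $\vartheta$ can be made arbitrarily small, which proves the claim for $s\ge1$. For $s=0$ it is trivial. ∎

### D. Contours

We study $Z={\rm Tr}\,e^{-\tau N_\tau\bar H}$ for $N_\tau\in\{L_c,2L_c,3L_c\}$. We expand time step $n$ in the operators $\Theta_{I_nJ_nK_n}$, and insert a basis state $\sigma_n$ before it.

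A space-time square $(X,n)$ is *marked* if $X\in I_n\cup J_n\cup K_n$. It is *bad* if it is marked or touches a marked square, corners included. Otherwise it is *good*.

On a good square, both $\sigma_n$ and $\sigma_{n+1}$ equal pattern A or both equal pattern B. This label agrees between neighboring good squares. A *contour* $\mathcal C$ is a connected component of the bad set, together with the labels of the adjacent good squares.

*Factorization.* Within one time step, different runs of marked cells are separated by at least one unmarked cell. Their $r$ and $\bar v$ terms, together with the terms of $H_0$ that overlap them or lie in the run, act on disjoint sets of blocks. All other terms of $H_0$ vanish on $\sigma_n$, and blocks not touched by $r$ or $\bar v$ are unchanged.

The matrix element of $\Theta$ is thus a product over runs. Each factor involves only squares that touch its run. Summing over marks and basis states at fixed contours therefore gives a product of weights $w(\mathcal C)$.

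*Peierls bound.* Consider any allowed family of contours, with total support $\mathcal B$. There are at most $8^{|\mathcal B|}$ ways to mark it, and each has at least $|\mathcal B|/9$ marked squares. Each marking contributes the trace of a product of $\Theta$'s and of projectors that fix the good squares.

At the time when $\mathcal B$ is narrowest, this projector has rank at most $d_c^{|\mathcal B|/N_\tau}$. Here $d_c\le(L+1)^{(2S+1)\ell k}$ is the dimension of a cell. For large $L$ we have $d_c^{1/N_\tau}\le2$. Lemma 3 then gives

$$
|w(\mathcal B)|\le\big(16e^{-10\nu/9}\big)^{|\mathcal B|}\le e^{-\nu|\mathcal B|}. \tag{12}
$$

We fix $\nu$ to be a large absolute constant. This fixes $\ell$, $k$ and $\tau$ as absolute constants.

*Stability of both patterns.* Call a contour *short* if its diameter is below $L_c/4$. Such a contour has a well-defined exterior and interior. Let $Z_q(V)$ be the sum over configurations of short contours in a region $V$, with exterior label $q\in\{\rm A,B\}$.

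The standard resummation over outermost contours [18] rewrites $Z_q(V)$ as a gas of non-touching contours, all with exterior label $q$, with activities

$$
\tilde w(\mathcal C)=w(\mathcal C)\,\frac{Z_{\bar q}({\rm Int}_{\bar q}\,\mathcal C)}{Z_q({\rm Int}_{\bar q}\,\mathcal C)} .
$$

Here $\bar q$ is the other label, and ${\rm Int}_{\bar q}\,\mathcal C$ is the part of the interior that carries it.

We use the Kotecký-Preiss theorem [19] in the following form. Suppose that $|\tilde w(\mathcal C)|\le e^{-(\nu-1)|\mathcal C|}$ with $\nu$ large. Then the partition function is nonzero, and its logarithm is an absolutely convergent sum over clusters of contours. The clusters that touch a given square and have total size at least $s\ge1$ contribute at most $e^{-\nu s/2}$ in absolute value.

We verify the hypothesis by induction on the diameter. Since $k$ is odd, translation by one cell exchanges A and B, so $Z_{\bar q}(V)=Z_q(V+1)$. The logarithms of $Z_q(V+1)$ and $Z_q(V)$ differ only through clusters near $\partial V$. Hence

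$$
|\ln Z_{\bar q}(V)-\ln Z_q(V)|\le Ce^{-\nu/2}|\partial V| . \tag{13}
$$

The interior of $\mathcal C$ contains only contours of smaller diameter, and its boundary has length at most $4|\mathcal C|$. So (12) and (13) give $|\tilde w(\mathcal C)|\le e^{-(\nu-1)|\mathcal C|}$, which closes the induction.

*The torus.* Let $Z_{\rm A}=Z_{\rm B}$ be the partition functions of short contours on the whole torus. In a general configuration, let $\mathcal B$ be the union of the contours that are not short. Summing over the remaining contours gives

$$
w(\mathcal B)\prod_VZ_{q(V)}(V),
$$

where $V$ runs over the components of the complement of $\mathcal B$. By (13), and by removing the clusters that touch $\mathcal B$, the product over $V$ has modulus at most $|Z_{\rm A}|e^{|\mathcal B|}$.

There are at most $C^s$ contours of size $s$ through a given square, and those in $\mathcal B$ have $s\ge L_c/4$. Thus all $\mathcal B\ne\emptyset$ together contribute $O(e^{-L_c})|Z_{\rm A}|$.

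In $\ln Z_{\rm A}$, the clusters of size below $L_c/4$ contribute an amount exactly proportional to $N_\tau$. The others contribute $O(e^{-L_c})$. We conclude that

$$
Z=2e^{fN_\tau}\big[1+O(e^{-L_c})\big], \tag{14}
$$

with the same $f$ for the three values of $N_\tau$.

### E. Properties of the bond-ordered phase

*Degeneracy and gap.* Let $E_i$ be the eigenvalues of $\bar H$, and put $\pi_i=e^{-L_c(\tau E_i+{\rm Re}f)}$. Taking moduli in (14) gives $\sum_i\pi_i^n=2+O(e^{-L_c})$ for $n=1,2,3$. Hence

$$
\sum_i\pi_i(1-\pi_i)^2=O(e^{-L_c}).
$$

The $\pi_i\le1/2$ therefore sum to $O(e^{-L_c})$, and all others equal $1+O(e^{-L_c/2})$. Since $\sum_i\pi_i\simeq2$, there are exactly two of the latter. These two levels are split by $O(e^{-L_c/2})$, and for large $L$ all other levels lie at least $1/(2\tau)$ above them.

*Quantum numbers.* The same estimates hold if every $r_x$ and $\bar v_x$ is multiplied by $\lambda\in[0,1]$. So the projector $\mathcal P$ on the doublet is continuous in $\lambda$. It commutes with $N$ and with translation by two blocks, and both of these have discrete spectrum.

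At $\lambda=0$ the doublet consists of patterns A and B. They have $N=L/2$ and are invariant under that translation. The same is then true of every state in the doublet at $\lambda=1$. This proves parts 1 and 2.

*Order.* Fix a cell, and let $Q_{\rm A}$ and $Q_{\rm B}$ project on the two patterns in it. Put $O=Q_{\rm A}-Q_{\rm B}$. With $N_\tau=L_c$, consider

$$
Z_O={\rm Tr}\big(Oe^{-\tau L_c\bar H/2}\,Oe^{-\tau L_c\bar H/2}\big).
$$

The insertions are diagonal, have norm one, and involve only two squares. We repeat the torus argument, now including in $\mathcal B$ every contour that meets or encloses one of these squares. The bound (12) still holds for $\mathcal B$.

Excluding these contours from the gas changes its logarithm by $O(e^{-\nu/4})$. The terms with $\mathcal B\neq\emptyset$ sum to $O(e^{-\nu/4})|Z_{\rm A}|$. When $\mathcal B=\emptyset$, both squares carry the exterior label, so the two insertions multiply to one. Therefore $Z_O/Z=1+O(e^{-\nu/4})$ for large $L$.

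The spectral estimates also give $Z_O/Z=\frac12{\rm Tr}(\mathcal PO\mathcal P)^2+O(e^{-L_c/2})$. So some normalized state $\Psi$ in the doublet has $|\langle O\rangle|\ge1-O(e^{-\nu/4})$. It lies within $O(e^{-\nu/8})$ of the range of $Q_{\rm A}$ or of $Q_{\rm B}$.

Take $2\ell$ consecutive bonds in the middle of the cell, and undo the circuits of Lemmas 2 and 1. On these bonds, $\langle B_j\rangle$ differs from its value in a perfect dimer state by

$$
O\big(e^{-\nu/8}+2^{-\ell/2}+\varepsilon\big).
$$

That value is one on a dimer and zero between dimers, and our choices make the error less than $0.1$. Invariance under translation by $2\ell$ sites extends the estimate to every bond. Since $H$ is translation invariant, the one-site translate of this state also lies in the doublet. This proves part 3 and completes the proof of the Theorem. ∎

## V. Discussion and outlook

We have proved that a Raman-dressed Bose gas, with only nearest-neighbor tunneling and on-site repulsion, dimerizes spontaneously at half filling and opens a gap of at least $cg$. The criterion (4) can be checked from the dressed state of a single atom and its two-body interactions.

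The restrictions found in earlier work turn out to be specific to the regime studied there. The interspin repulsion need not be small compared with the Raman coupling. The flux need not be near $\pi$ if more than two legs are available. The requirement $|\delta|\lesssim0.1t$, identified in [4] as the most delicate experimental constraint, reflects the simple zero of $t_1$ for spin 1/2. For spin $S$ the zero has order $2S$, and the tolerance scales as $\Omega(t/\Omega)^{1/2S}$.

Our results have two limitations. First, we have not evaluated $\varepsilon$, $c$ or $L_0$, and the values supplied by the proof would be far from optimal. The Theorem gives the leading-order position of the windows and lower bounds on their size. It does not locate the phase boundaries, or certify a particular experimental ratio such as $\Omega/t=10$. Second, it is stated for rings whose length is a multiple of $L_0$.

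A numerical study of the spin-1 windows at $|\delta|\simeq\sqrt{t\Omega}$ would show how much of the gain survives at moderate $\Omega/t$. It also remains to determine the phases between the $4S$ windows, and the transition to the density wave reported at stronger spin-independent repulsion (see [7]).
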